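# Removing the multi-pair limit on the Hong-Ou-Mandel dip from a PPLN waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show theoretically that a single-pass periodically poled lithium niobate waveguide, driven only by lasers, can emit exactly one pair of identical photons per pulse with arbitrarily small error. The raw Hong-Ou-Mandel visibility then approaches 100%, at a brightness where single-mode down-conversion with inefficient detectors gives 60%. The proof covers a band-limited continuum of modes with a quantized pump, arbitrary dispersion and loss, and any nonzero nonlinearity. No cavity, temporal trap or heralding is used. For three lossless modes driven by the pump alone, we also show that the shortest grating able to cancel double pairs is ½ ln N + O(1) gain lengths long, where N is the pump photon number. Both results are asymptotic in N.

## 1. Introduction

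A balanced beam splitter fed with one photon in each input gives no coincidences if the photons are identical. The depth of this Hong-Ou-Mandel (HOM) dip [1] is a standard test of a photon source. Its raw value, with no background subtracted, also exposes the pulses that contain more than one pair.

Zhang et al. [2] separated degenerate photons with a mode demultiplexer built into a periodically poled lithium niobate (PPLN) waveguide. They measured a raw visibility of 80% at 0.03 pairs per pulse, and saw it fall as the brightness rose. Later chips improved the separation and the spectral overlap [3–5]. The fall with brightness remains, because it follows from the statistics of parametric down-conversion (PDC) with an undepleted pump [6,7].

Known remedies add something to the source, such as heralding with fast switches [8] or a strongly nonlinear cavity [9]. Lingenfelter, Roberts and Clerk showed that an arbitrarily weak nonlinearity can produce Fock states in a driven single-mode cavity [10]. Yanagimoto et al. showed that external squeezers enhance weak nonlinearities, also in single-mode models [11,12]. A travelling pulse has a continuum of modes, and the nonlinearity entangles them [13]. A temporal trap has been proposed to prevent this [14]. Numerical work suggests that without a trap the first non-Gaussian features appear in the most strongly squeezed modes [15,16].

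In this letter we use that mode selection to construct an on-demand pair source in an untrapped waveguide, and we bound its error. All squeezing takes place in the same lossy, dispersive waveguide. To our knowledge, no such construction has been given for the multimode problem. It borrows amplification followed by de-amplification [17], the geometric phase of conditional displacements [18], the Gaussian interaction frame [15], the reduction of a quartic to a cubic phase by displacement [11], and a two-mode form of the blockade Hamiltonian of [10]. Segmented gratings have been used before to make low-gain PDC robust [19].

## 2. System

As in [2], the signal $a$ and the idler $b$ travel in two spatial modes, which a Y-junction separates at the output. Their detunings from degeneracy lie in a band $[-B,B]$, and that of the pump $c$ lies in $[-2B,2B]$. The state obeys

$$\frac{d\rho}{dz}=\mathcal L\rho=[e^{i\theta(z)}W-\mathrm{h.c.},\rho]+\sum_{x=a,b,c}\int d\omega\,\Big(-i\beta_x(\omega)[x^\dagger(\omega)x(\omega),\rho]+\kappa_x\mathcal D[x(\omega)]\rho\Big),\tag{1}$$

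$$W=\chi\iint a^\dagger(\omega)\,b^\dagger(\omega')\,c(\omega+\omega')\,d\omega\,d\omega' .$$

Here $\mathcal D[x]\rho=x\rho x^\dagger-\frac12\{x^\dagger x,\rho\}$. The nonlinearity $\chi>0$, the losses $\kappa_x\ge0$ and the bounded real functions $\beta_x$ are arbitrary. The grating phase $\theta(z)$ is set by shifting the poled domains.

The signal and idler enter in vacuum. The pump is a coherent pulse $\sqrt N E(\omega)$, with $E$ normalized, continuous and positive. A transform-limited Gaussian is an example.

Jentzsch's theorem [20] states that a continuous, strictly positive kernel on a closed bounded interval has a simple positive eigenvalue that exceeds all others in modulus. The symmetric kernel $\chi E(\omega+\omega')$ therefore has real orthonormal eigenfunctions $f_j$ and eigenvalues $g\lambda_j$ with

$$\lambda_0=1,\qquad \lambda:=\max_{j\ge1}|\lambda_j|<1,\qquad \sum_j\lambda_j^2<\infty .$$

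Let $a_j,b_j$ be the corresponding temporal modes. We call $a=a_0$ and $b=b_0$ the principal modes, with photon numbers $n_a,n_b$, and call the rest spectators. The part of $W$ without spectators is $gk\,a^\dagger b^\dagger c$, where $c$ is one normalized pump mode and $k\ge1$. Distance is measured in gain lengths, $t=g\sqrt N z$.

Laser light at the signal wavelength, in the temporal mode $f_0$, enters through weak couplers, which we call taps. We treat a tap as a displacement of $a$ and $b$, which is its weak-coupling limit [21].

The grating is assembled from two paths. Let $R\ge1$, $\gamma=\cosh2$, $\psi_1=\arctan(\tanh1)$ and $R_1^2=R^2\gamma\cosh(2/\gamma)$.

| Path | Uniform sections in order, as (phase $\theta$, length) |
|---|---|
| I | $(0,\ \ln R)$, $\ (\pi/2,\ 1)$, $\ (2\psi_1-\pi/2,\ 1/\gamma)$ |
| II | $(0,\ \ln R_1)$ |

The reverse of a path has the same sections in the opposite order, with $\pi$ added to each phase. One *gate* consists of path I, its reverse, path II and its reverse. It has a tap at each end and a tap between each path and its reverse.

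After the Y-junction, the two fields meet at a 50:50 coupler with relative delay $\delta\tau$. Two threshold detectors with overall efficiency $\eta>0$ record the coincidence probability $C(\delta\tau)$. The raw visibility is $V=1-C(0)/C(\infty)$.

## 3. Theory and Result

For comparison, take a two-mode squeezed vacuum with mean pair number $p$. At small $\eta$ it gives $C(0)=\eta^2p^2$ and $C(\infty)=\eta^2(2p^2+p/2)$, so

$$V=\frac{1+2p}{1+4p}.\tag{2}$$

This is 94.6% at $p=0.03$ and 60% at $p=1$. With any number of independently squeezed mode pairs, the probability of exactly one pair has the form $\prod_j(1-x_j)\sum_jx_j$ with $0\le x_j<1$. It never exceeds $1/e$. Our main result removes both limits.

**Theorem 1.** *Fix the waveguide, the pump shape and $0<\nu<(1-\lambda)/4$. For every integer $m\ge1$ and all sufficiently large $N$, there is a device with $48m$ grating sections, at most $26m$ taps, and total length $6m\ln N+O_m(1)$ gain lengths, whose signal–idler output satisfies*

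$$\big\|\rho_{\rm out}-|1,1\rangle\langle1,1|\big\|_1\le\varepsilon:=\frac Km+K_mN^{-\nu}.\tag{3}$$

*Here $|1,1\rangle=a^\dagger b^\dagger|\mathrm{vac}\rangle$, the constant $K$ is independent of $m$ and $N$, and $K_m$ is independent of $N$. Exactly one pair is emitted with probability at least $1-\varepsilon/2$. For $\varepsilon<\eta^2$,*

$$V\ge1-\frac{\varepsilon}{\eta^2-\varepsilon}.\tag{4}$$

The spectators are included in Eq. (3), so no output mode filter is assumed. We first analyze one gate and then combine gates.

### 3.1 Interaction frame

Substituting $c(\omega)\to\sqrt NE(\omega)+c(\omega)$ in Eq. (1) gives, exactly,

$$\frac{d\rho}{dt}=\Big[e^{i\theta}\sum_j\lambda_ja_j^\dagger b_j^\dagger+\int d(\omega)c^\dagger(\omega)\,d\omega-\mathrm{h.c.},\ \rho\Big]+\frac{\mathcal L\rho}{g\sqrt N},\tag{5}$$

where $d=-(i\beta_c+\kappa_c/2)E/g$. We work in the interaction frame of the commutator term and the taps. In this frame $c$ becomes $c+d_0t$, where $d_0$ is the component of $d$ in that mode.

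Define $Q=a+b^\dagger$, $P=a-b^\dagger$ and $X=Q^\dagger Q$. Since $[Q,Q^\dagger]=0$, all functions of $Q$ and $Q^\dagger$ commute. The principal modes become

$$a(t)=\tfrac12[u(Q+s\alpha)+vP],\qquad b(t)=\tfrac12[u(Q^\dagger+s\alpha^*)-vP^\dagger],\tag{6}$$

$$\dot u=e^{i\theta}u^*,\qquad\dot v=-e^{i\theta}v^*,$$

with $u=v=1$ at the start of the gate. The complex number $\alpha$ is a design parameter.

A tap changes $s$ by $\Delta s$ if it displaces $a$ by $u\alpha\Delta s/2$ and $b$ by $u\alpha^*\Delta s/2$. We choose the taps so that $s=+1,-1,-1,+1$ on the four parts of the gate, and $s=0$ outside it.

A reversed path retraces the squeezing of every mode pair, whatever its $\lambda_j$. At the end of a gate, the frame transformation is therefore the identity on all signal and idler modes.

On the three sections of path I, with $t$ counted from the start of each,

$$u=e^t,\qquad u=R(\cosh t+i\sinh t),\qquad u=R\sqrt\gamma\,e^{i\psi_1}(\cosh t-i\sinh t).\tag{7}$$

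On path II, $u=e^t$. Both paths end at $|u|=R_1$. On the long sections $v=1/u$, and the other two sections have fixed lengths. Throughout the gate we thus have

$$|u|=O(R),\qquad |uv|+|v|=O(1),\qquad \int|u|^2dt=O(R^2).\tag{8}$$

### 3.2 One gate

**Lemma.** *Fix $\varphi>0$ and $\alpha$. Set $R^4=32\varphi N/(k^2A)$, where $A=\gamma^2\sinh(2/\gamma)-\sinh2\approx4.26$. Suppose the gate starts at $t=O(\ln N)$. Let the principal modes be in a state with all photon-number moments finite, and let all other modes be in the vacuum of the interaction frame. With a suitable last tap, the gate applies*

$$G=\exp[i(yQ^{\dagger2}Q+\mathrm{h.c.})],\qquad y=4\varphi\alpha,$$

*and returns the other modes to that vacuum, up to a trace-norm error $K_0\sqrt\varphi+O(N^{-\nu})$. The constant $K_0$ depends only on the waveguide, the pump shape and a bound on the input's second photon-number moment. In particular, it does not depend on $\alpha$.*

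*Proof.* We solve a reduced equation exactly and then bound what it omits.

*Reduced equation.* In the last term of Eq. (5), drop all terms with spectators, the dispersion and loss of the pump fluctuations, and all terms containing $v$. What remains is

$$\dot\sigma=\big[X_s\dot\zeta\,(c+d_0t)^\dagger-\mathrm{h.c.},\sigma\big]+\frac{|u|^2}{4g\sqrt N}\Big(-i\bar\beta[X_s,\sigma]+\kappa_a\mathcal D[Q+s\alpha]\sigma+\kappa_b\mathcal D[Q^\dagger+s\alpha^*]\sigma\Big).\tag{9}$$

Here $\bar\beta=\int(\beta_a+\beta_b)f_0^2\,d\omega$, and

$$X_s=X+|\alpha|^2+sh,\quad h=\alpha Q^\dagger+\alpha^*Q,\quad \zeta=-\frac{kw}{4\sqrt N},\quad w=\int e^{-i\theta}u^2dt,$$

with $w=0$ at the start of the gate. The terms of Eq. (9) that do not contain $c$ commute with all the others, so they can be integrated separately.

The terms containing $c$ generate conditional displacements $T(Y)=\exp(Yc^\dagger-Y^\dagger c)$. By the composition law for displacements, a path at fixed $s$ from $0$ to $\zeta_1$ gives

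$$\exp\Big(iX_s^2\int\mathrm{Im}(\zeta^*d\zeta)\Big)\,T(\zeta_1X_s).$$

The equation for $u$ gives $\mathrm{Re}\,w=(|u|^2-1)/2$. By Eq. (7), $\mathrm{Im}\,\dot w$ equals $0$, $-R^2$ and $\gamma R^2$ on the three sections of path I. Hence $\mathrm{Im}\,w$ returns to zero, and both paths end at the same real $\zeta_1$.

The phase integral vanishes on path II. On path I, integration by parts gives

$$\int\mathrm{Im}(\zeta^*d\zeta)=\frac{k^2}{16N}\int|u|^2\,d(\mathrm{Im}\,w)=\frac{k^2R^4A}{32N}=\varphi.\tag{10}$$

A reversed path gives the inverse operator, evaluated at its own value of $s$. The four parts therefore multiply to

$$T(-\zeta_1X_+)\,T(\zeta_1X_-)\,e^{-i\varphi X_-^2}T(-\zeta_1X_-)\,e^{i\varphi X_+^2}T(\zeta_1X_+)=e^{4i\varphi h(X+|\alpha|^2)}.\tag{11}$$

The pump has dropped out. The right side is $G$ times a displacement of $a$ and $b$.

For the term with $d_0$, put $\Xi(t)=\int^tX_s\,d\zeta=\zeta(X+|\alpha|^2)+h\int^ts\,d\zeta$. This operator vanishes at both ends of the gate. The term therefore gives the unitary

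$$\exp\Big[\int t\,(d_0^*\,d\Xi-\mathrm{h.c.})\Big]=\exp\Big[-\int(d_0^*\,\Xi-\mathrm{h.c.})\,dt\Big].$$

On the long sections $|w|\le|u|^2/2$, and on the short ones $|w|=O(R^2)$. Thus $\int|\zeta|\,dt=O(R^2/\sqrt N)=O(\sqrt\varphi)$. By Eq. (8), the same bound holds for $\int|u|^2dt/\sqrt N$.

In this unitary and in the last part of Eq. (9), $\alpha$ produces only constants and Hamiltonian terms linear in $Q$ and $Q^\dagger$. These are known displacements. The last tap cancels them, together with the one in Eq. (11). The reduced gate is then $G$ composed with $e^{\mathcal E}$, where

$$\mathcal E=-i\epsilon_0[X,\cdot\,]+\epsilon_a\mathcal D[Q]+\epsilon_b\mathcal D[Q^\dagger].$$

The three coefficients are $O(\sqrt\varphi)$ uniformly in $\alpha$ and $N$, and $\epsilon_a,\epsilon_b\ge0$. It follows that $\|e^{\mathcal E}\rho-\rho\|_1\le\|\mathcal E\rho\|_1\le K_0\sqrt\varphi$.

*Omitted terms.* Let $\mathcal R$ be their sum. The true evolution contracts the trace norm, so Duhamel's formula gives

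$$\|\rho-\sigma\|_1\le\int\|\mathcal R\sigma\|_1\,dt.\tag{12}$$

To justify this step, note that Eq. (1) never increases the number of signal and idler photons plus twice the number of pump photons. Its generator is bounded by a polynomial in that number. The formula therefore holds when $\sigma$ has finite moments. Only the moments of $\sigma$ enter the estimate.

Write $\tilde O(x)$ for $O(x)$ times a power of $\ln N$. At every point of the gate, $\sigma$ is obtained from the input by a Gaussian channel with bounded parameters and a unitary $e^{i\Phi}T(\Xi)$. Here $\Phi$ and $\Xi$ are polynomials in $Q,Q^\dagger$ with coefficients $\tilde O(1)$. This unitary fixes $Q$ and shifts $c$ and $P$ by polynomials. Every fixed moment of $\sigma$ is therefore $\tilde O(1)$.

The omitted terms containing $v$ are polynomials of degree at most three in the mode operators. By Eq. (8), they contribute $\tilde O(N^{-1/2})$ to $\|\mathcal R\sigma\|_1$.

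For the other terms, transform $\sigma$ back to the frame of Eq. (5). Let $n_0$, $n_s$ and $n_c$ count principal, spectator and pump-fluctuation photons. For every fixed $q$,

$$\langle n_0^q\rangle^{1/q}=\tilde O(R^2),\qquad\langle n_s^q\rangle^{1/q}=O(R^{2\lambda}),\qquad\langle n_c^q\rangle^{1/q}=\tilde O(1).\tag{13}$$

The first and third bounds follow from Eq. (6) and from the pump drift being $O(\ln N)$.

For the second bound, retracing leaves spectator pair $j$ in a two-mode squeezed vacuum with squeezing parameter at most $|\lambda_j|\ell$, where $\ell=\ln R+O(1)$. Convexity gives $\sinh(|\lambda_j|\ell)\le(|\lambda_j|/\lambda)\sinh(\lambda\ell)$, so the mean pair numbers sum to $\bar n=O(R^{2\lambda})$. The $q$th factorial moment of a sum of independent thermal variables is at most $q!\,\bar n^q$, which proves the bound. If $\lambda=0$, the spectators are empty.

The map from one pump photon to a pair defined by $W$ has norm at most $\chi\sqrt{2B}$, and the $\beta_x$ are bounded. Each remaining omitted Hamiltonian term $H$ therefore satisfies $\|H\psi\|\le\text{const}\cdot\|Z\psi\|$, where

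$$Z=\sqrt{(n_0+n_s+1)(n_s+1)(n_c+1)}+n_c .$$

For any set of modes $x_j$ with total photon number $n$, we have

$$\|[H,\sigma]\|_1\le2\langle H^2\rangle^{1/2},\qquad\Big\|\sum_j\mathcal D[x_j]\sigma\Big\|_1\le2\langle n^2\rangle^{1/2}.$$

Eq. (13) and Hölder's inequality now give

$$\|\mathcal R\sigma\|_1=\tilde O\big(R^{1+\lambda}N^{-1/2}\big)=\tilde O\big(N^{-(1-\lambda)/4}\big).$$

The gate has length $\ln N+O(1)$, so the right side of Eq. (12) is $O(N^{-\nu})$. ∎

Two separate limits are at work. Large $N$ suppresses the spectators. Large $|\alpha|$ at fixed $y$ makes $\varphi$ small, which suppresses loss and dispersion in the principal modes.

### 3.3 Proof of Theorem 1

Adding $2\vartheta$ to the grating phases and $\vartheta$ to the tap phases replaces $Q$ by $Q_\vartheta=ae^{-i\vartheta}+b^\dagger e^{i\vartheta}$. Expanding,

$$Q_\vartheta^{\dagger2}Q_\vartheta=e^{3i\vartheta}a^{\dagger2}b^\dagger+e^{i\vartheta}a^\dagger(n_a+2n_b+2)+e^{-i\vartheta}(2n_a+n_b+2)b+e^{-3i\vartheta}ab^2 .$$

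Averaging over $\vartheta=0,\pi/3,2\pi/3$ with weight $e^{-i\vartheta}$ selects the second term. The weight $e^{i\vartheta}$ selects the third. Add the adjoints, and subtract $3(a+a^\dagger)$ and $5(b+b^\dagger)$ respectively. This gives

$$H_a=a^\dagger(n_a+2n_b-1)+\mathrm{h.c.},\qquad H_b=b^\dagger(2n_a+n_b-3)+\mathrm{h.c.}\tag{14}$$

As in [10], the matrix element for adding a second photon vanishes. The operator $-H_a$ exchanges $|0,0\rangle$ with $|1,0\rangle$, and $-H_b$ exchanges $|1,0\rangle$ with $|1,1\rangle$. On these two-dimensional invariant spaces,

$$e^{i\pi H_b/2}e^{i\pi H_a/2}|0,0\rangle=-|1,1\rangle.$$

Divide each exponential into $m$ steps. A step consists of three gates, one for each $\vartheta$, and one tap for the linear term. Take $y=\pi e^{-i\vartheta}/(6m)$ for $H_a$ and $y=\pi e^{i\vartheta}/(6m)$ for $H_b$. Choose $|\alpha|=m^3$, so that $\varphi=\pi/(24m^4)$.

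Start a step from any unit vector in the relevant two-dimensional space. Under ideal gates, all intermediate moments are bounded uniformly in $m$. By Taylor's theorem, the ideal step agrees with $e^{i\pi H_{a,b}/(2m)}$ to $O(m^{-2})$. By the Lemma, using the actual gates adds an error $O(m^{-2})+O_m(N^{-\nu})$.

The actual steps contract the trace norm, so the errors of the $2m$ steps at most add. This proves Eq. (3). The numbers of sections and taps, and the total length, follow by counting the $6m$ gates.

For the state $|1,1\rangle$, the coincidence probability is

$$C(\delta\tau)=\frac{\eta^2}{2}\Big(1-\Big|\int f_0(\omega)^2e^{i\omega\delta\tau}d\omega\Big|^2\Big).\tag{15}$$

By Eq. (3), every actual probability is within $\varepsilon/2$ of its ideal value. Thus $C(0)\le\varepsilon/2$ and $C(\infty)\ge(\eta^2-\varepsilon)/2$, which gives Eq. (4). ∎

As $\varepsilon\to0$, only imperfections outside the grating remain. Take the detectors of [2], with 10% efficiency and dark-count probabilities $1.09\times10^{-4}$ and $3.19\times10^{-4}$ per detection window. Assume a balanced coupler, no further loss, a random phase between the arms, and a lossless Y-junction with extinction ratio $\xi=10^3$.

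Both photons then enter the same arm with probability at most $4/\xi$, and half of those events split at the coupler. This contributes about $2.0\times10^{-5}$ to $C(0)$, and dark counts contribute about $4.1\times10^{-5}$. Since $C(\infty)\ge5\times10^{-3}$, the limiting raw visibility exceeds 98.7% at one pair per pulse.

### 3.4 The shortest grating that cancels double pairs

We now ask what poling can do without taps. Here we use the lossless three-mode model, with generator $g(e^{i\theta}a^\dagger b^\dagger c-\mathrm{h.c.})$. Let $\Lambda$ be the length in gain lengths, and let $P_n$ be the probability of $n$ pairs.

A uniform amplifier is known to depart from the undepleted-pump prediction near $\Lambda=\frac14\ln N$ [22]. For a source of a few pairs, the threshold over all gratings is twice as long.

**Theorem 2.** *(i) For every $\theta(z)$, let $P_n^0$ be the thermal distribution predicted with an undepleted pump. Then*

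$$|P_n-P_n^0|\le J_n(\delta+\delta^2),\qquad\delta=e^\Lambda/\sqrt N,$$

*where $J_n$ depends only on $n$.*

*(ii) For every small $x>0$, there is a five-section grating with $\Lambda=\frac12\ln N+O_x(1)$ such that, in the limit $N\to\infty$, $P_1=x+O(x^2)$, $P_2=O(x^4)$ and*

$$1-V=3(2-\eta)^2\big[1+(1-\eta)^2\big]x^2+O(x^{5/2}).\tag{16}$$

A thermal source with the same $P_1$ has $1-V=\frac12(2-\eta)^2x+O(x^2)$. Part (ii) thus changes a linear loss of visibility into a quadratic one.

Conversely, suppose that $\Lambda-\frac12\ln N\to-\infty$ and the mean pair number stays bounded. Part (i) then forces the distribution to become thermal in total variation. The coincidence probabilities depend only on $P_n$, so they become thermal too.

*Proof of (i).* The number $M$ of pump photons plus pairs is conserved, and is Poisson distributed with mean $N$. At fixed $M$, the matrix element from $n$ to $n+1$ pairs is $e^{i\theta}(n+1)\sqrt{\max(M-n,0)/N}$. Its undepleted value is $e^{i\theta}(n+1)$. Since $|\sqrt r-1|\le|r-1|$ for $r\ge0$, the difference $\Delta$ of the generators obeys

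$$\|\Delta\psi\|\le\frac2N\big\|(n+1)(|M-N|+n)\psi\big\|.$$

Undepleted evolution over a distance $t$, forward or backward, has Bogoliubov coefficients of modulus at most $e^t$. Starting from the $j$-pair state $|j\rangle$, it gives $\|(n+1)^q\psi\|=O_j(e^{2qt})$ for $q=1,2$. By Duhamel's formula, the error over a distance $\Lambda/2$ is

$$O_j\big((|M-N|e^\Lambda+e^{2\Lambda})/N\big).$$

The amplitude to emit $j$ pairs is the inner product of two vectors at the midpoint of the grating. One is $|0\rangle$ propagated forward, and the other is $|j\rangle$ propagated backward. The error bound applies to each. Taking squared moduli and averaging over $M$, with $\langle|M-N|\rangle\le\sqrt N$, proves (i).

*Proof of (ii).* Take path I with $k=1$, $\alpha=0$ and $\varphi=x/2$. Let $\psi_2$ be the final phase of $u$, and add the section $(2\psi_2+\pi,\ \ln R_1)$. On it $u=R_1e^{-t}e^{i\psi_2}$, and $w$ returns to zero along the real axis.

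The quantity $\mathrm{Re}(uv^*)=1$ is conserved, so on this section the real part of $ve^{-i\psi_2}$ is $1/|u|$. Its imaginary part starts at $O(1/R)$ and decays as $e^{-t}$. Hence Eq. (8) still holds, and the frame transformation tends to a phase rotation. By Eq. (10) and the estimate following Eq. (12), the state tends to $e^{i\varphi X^2}|0\rangle$, up to that rotation.

Rotations, two-mode squeezers and $e^{-4i\varphi X}$ all belong to SU(1,1). Every element of this group is one squeezer followed by a rotation, and a final rotation does not change $P_n$. A fifth section of fixed length therefore gives the statistics of

$$S\,e^{i\varphi(X^2-4X+2)}|0\rangle .$$

Here $S$ is the squeezer with $S|0\rangle=\sqrt{1-x}\sum_n\mu^n|n\rangle$ and $\mu=\sqrt x\,e^{-i\pi/4}$. The total length is $2\ln R+O_x(1)=\frac12\ln N+O_x(1)$.

From $X|n\rangle=(2n+1)|n\rangle+(n+1)|n+1\rangle+n|n-1\rangle$ we obtain $(X^2-4X+2)|0\rangle=2|2\rangle$. We also have $2i\varphi=-\mu^2$ and $S|2\rangle=|2\rangle+3\mu|3\rangle-2\mu^*|1\rangle+O(x)$. The state is therefore

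$$S\big(|0\rangle-\mu^2|2\rangle\big)+O(x^2)=\sqrt{1-x}\,|0\rangle+\mu(1+O(x))|1\rangle-2\mu^3|3\rangle+O(x^2).$$

The double-pair amplitude has cancelled at leading order.

At zero delay, three pairs divide as $4+2$ photons with probability $3/8$, and otherwise all leave by one port. Hence

$$C(0)=\tfrac32x^3\big[1-(1-\eta)^2\big]\big[1-(1-\eta)^4\big]+O(x^{7/2}),\qquad C(\infty)=\tfrac12\eta^2x+O(x^2).$$

Their ratio is Eq. (16). ∎

## 4. Conclusion

Within the model of Eq. (1), a laser-driven PPLN waveguide need not trade raw HOM visibility against brightness. A phase-shifted grating with coherent taps brings both the visibility and the single-pair probability arbitrarily close to one, despite loss, dispersion and a continuum of modes. In the lossless three-mode model, poling alone can cancel double pairs, and the length needed is $\frac12\ln N+O(1)$ gain lengths.

We do not claim that present chips reach this regime. The constants are not optimized, and convergence is slow for pump pulses much longer than $1/B$, for which $\lambda$ is close to one. Some taps sit where the power gain is of order $\sqrt N$, so their loss and phase must be tightly controlled. The model also holds the bandwidth fixed as $N$ grows, and it omits third-order nonlinearity and fabrication errors. The smallest pump energy that achieves a given visibility remains to be determined.
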